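\documentclass[a4paper,11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\title{On the Direction of Thermal Transpiration at Every Knudsen Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We prove that thermal transpiration drives a hard-sphere gas from cold to hot at every Knudsen number $\kappa$. For the Boltzmann equation with diffuse reflection, the transpiration coefficient of a circular pipe and of a plane channel satisfies
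\[
Q_T(\kappa)\ge 10^{-3}\,\frac{\kappa}{1+\kappa},\qquad 0<\kappa<\infty .
\]
Earlier proofs of the direction of the flow require $\kappa$ to be large. We then consider the nonlinear equation in a long finite pipe between two reservoirs at nearby temperatures. For every $\kappa$, the total flux points to the hot end when the pressures are equal, and it can vanish only if the hot end has the higher pressure. We also prove that the thermal creep coefficient of the half-space problem is positive.
\end{abstract}

\section{Introduction}

\subsection{Introduction}

A rarefied gas in a pipe starts to move when the wall temperature varies along the axis. Reynolds \cite{Rey} discovered this effect, thermal transpiration, in 1879. Maxwell \cite{Max} explained it by a creep of the gas along the wall. If the pipe joins two closed vessels, a thermomolecular pressure difference builds up until the net flow stops. For very narrow pipes Knudsen \cite{Knu} found the law $P_1/P_2=\sqrt{T_1/T_2}$. The basic qualitative statement of the subject is that the gas moves \emph{from cold to hot}.

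We study this statement for the stationary Boltzmann equation for hard spheres,
\begin{equation}\label{BE}
v\cdot\nabla_xF=\frac1\kappa Q(F,F),\qquad
Q(F,F)=\int_{\R^3}\int_{\mathbb S^2}\big[F(v')F(u')-F(v)F(u)\big]\,2|(v-u)\cdot\omega|\,d\omega\,du .
\end{equation}
Here $v'=v+((u-v)\cdot\omega)\omega$, $u'=u+v-v'$, and $d\omega$ is the uniform probability measure. Any other constant in the kernel can be absorbed in the Knudsen number $\kappa$.

Numerical solutions show a flow toward the hot side over the whole range of $\kappa$ \cite{OSA,Sone}. The proofs we know concern an almost collisionless gas. Chen, Chen, Liu and Sone \cite{CCLS} treated the linearized equation in an infinite channel or pipe for large $\kappa$. Chen and Wang \cite{CW} treated the nonlinear equation in a finite pipe, again for large $\kappa$. In the opposite regime, Esposito, Guo, Marra and Wu \cite{EGMW} justified the ghost-effect equations, whose boundary condition contains the thermal creep coefficient. The sign of that coefficient is known from computation \cite{Sone}. The difficulty is that the transpiration coefficient is an off-diagonal Onsager coefficient. The $H$-theorem does not determine its sign, and no maximum principle is available for the linearized collision operator. In this article we remove the restriction on $\kappa$.

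Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, and write
\[
L\varphi=-M^{-1}\frac{d}{dt}\Big|_{t=0}Q(M+tM\varphi,M+tM\varphi),\qquad
\langle\varphi,\chi\rangle=\int\varphi\chi M\,dv,\qquad b=\frac{|v|^2-5}{2},\qquad \delta=\frac1\kappa .
\]
The cross-section $D$ is the unit ball of $\R^d$. The case $d=2$ is the circular pipe, with $v_D=(v_1,v_2)$. The case $d=1$ is the plane channel, with $v_D=v_1$. Put $\cT=v_D\cdot\nabla_x$ for $x\in D$, and let $n$ be the outward normal. Let $\varphi_P,\varphi_T$ be the solutions, odd in $v_3$, of
\begin{equation}\label{cell}
\cT\varphi_P+\delta L\varphi_P=v_3,\qquad \cT\varphi_T+\delta L\varphi_T=v_3b,\qquad
\varphi_P=\varphi_T=0\ \text{ for }x\in\partial D,\ v\cdot n<0
\end{equation}
(see Proposition \ref{exist}). Then
\begin{equation}\label{Phi}
\Phi_P=x_3-\varphi_P,\qquad \Phi_T=x_3b-\varphi_T
\end{equation}
solve the linearized equation in $D\times\R$ with diffuse reflection. They describe a unit pressure gradient at constant temperature and a unit temperature gradient at constant pressure \cite{Sone}. Their mean mass fluxes in the $x_3$-direction are $-Q_P$ and $Q_T$, where
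\[
Q_P=\frac1{|D|}\int_D\langle v_3,\varphi_P\rangle\,dx,\qquad Q_T=-\frac1{|D|}\int_D\langle v_3,\varphi_T\rangle\,dx .
\]
The energy identity gives $Q_P>0$. Our main theorem concerns $Q_T$.

\begin{theorem}\label{main}
For hard spheres, in the circular pipe and in the plane channel,
\[
Q_T(\kappa)\ge10^{-3}\,\frac{\kappa}{1+\kappa}\qquad\text{for every }\kappa\in(0,\infty).
\]
\end{theorem}

Next we take the finite pipe of \cite{CW}. Let $d=2$ and $\ell\geq1$. Let $\Omega\subset D\times(-1,\ell+1)$ be a convex $C^2$ domain with $\Omega\cap\{0\le x_3\le\ell\}=D\times[0,\ell]$. Its boundary consists of the wall $\Sigma=\partial D\times[0,\ell]$ and two caps, $\Gamma_1\subset\{x_3<0\}$ and $\Gamma_2\subset\{x_3>\ell\}$. For $v\cdot n<0$ we impose
\begin{equation}\label{BC}
\left\{\begin{aligned}
F&=\frac{P_i}{(2\pi)^{3/2}T_i^{5/2}}\,e^{-\frac{|v|^2}{2T_i}}&&\text{on }\Gamma_i,\quad i=1,2,\\
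F&=\frac{1}{2\pi T(x)^2}\,e^{-\frac{|v|^2}{2T(x)}}\int_{u\cdot n>0}F(x,u)\,u\cdot n\,du&&\text{on }\Sigma,
\end{aligned}\right.
\end{equation}
with $P_1=T_1=1$, $P_2=1+\varpi$, $T_2=1+\tau$ and $T(x)=1+\tau x_3/\ell$. Let $\varepsilon=|\varpi|+|\tau|$. We consider mild solutions which satisfy, for fixed $K,\alpha>0$,
\begin{equation}\label{near}
|F-M|\le K\varepsilon M^{1/2}e^{-\alpha|v|^2}.
\end{equation}
For $0<\alpha<1/4$, a suitable $K$ and small $\varepsilon$, such a solution is provided by \cite[Theorem 1.1 and Lemma 5.1]{CW}. We use nothing else from \cite{CW}. The total flux $U=\int_D\int v_3F\,dv\,dx_1dx_2$ does not depend on $x_3\in[0,\ell]$.

\begin{theorem}\label{nonlin}
Fix any $\kappa>0$. If $\varepsilon$ is small, every mild solution of \eqref{BE}, \eqref{BC} with \eqref{near} satisfies
\begin{equation}\label{law}
\Big|U-\frac\pi\ell\big(\tau Q_T-\varpi Q_P\big)\Big|\le \frac{C\varepsilon}{\ell^2}+C'\varepsilon^{3/2},
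\end{equation}
where $C=C(\kappa)$ and $C'=C'(\kappa,\Omega,K,\alpha)$. Consequently, if $\ell\ge\ell_0(\kappa)$, $T_2>T_1$ and $\varepsilon\le\varepsilon_0(\kappa,\Omega,K,\alpha)$, then:
\begin{enumerate}
\item if $P_2=P_1$, the gas flows to the hot end, and $U\ge10^{-3}\dfrac{\kappa}{1+\kappa}\,\dfrac{T_2-T_1}{\ell}$;
\item if $U=0$, then $P_2>P_1$, and $\Big|\dfrac{P_2-P_1}{T_2-T_1}-\dfrac{Q_T}{Q_P}\Big|\le \dfrac C\ell+C'\varepsilon^{1/2}$.
\end{enumerate}
\end{theorem}

Finally, consider the thermal creep problem
\begin{equation}\label{Milne}
v_1\partial_x\varphi+L\varphi=0\quad(x>0),\qquad \varphi(0,v)=L^{-1}(v_3b)\quad(v_1>0),\qquad \varphi\to\sigma_Tv_3\quad(x\to\infty),
\end{equation}
where $L^{-1}$ takes values orthogonal to $\operatorname{Ker}L$. The number $\sigma_T$ is the coefficient in Maxwell's slip condition $u_3=\sigma_T\,\kappa\,\partial_3T$ at unit pressure and temperature.

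\begin{theorem}\label{creep}
For hard spheres, $\sigma_T\ge0.03$. In particular, thermal creep is directed toward the hotter part of the wall.
\end{theorem}

\begin{remark}
The constants are far from optimal. They come from explicit one-dimensional integrals, and all decimal bounds below are rounded in the safe direction. No numerical solution of a kinetic equation is used. We do not treat other cross-sections or other collision kernels, and Theorem \ref{nonlin} needs a long pipe and a small temperature difference.
\end{remark}

\subsection{Organization of the article}

In \textbf{Section \ref{s2}} we prove explicit estimates for $L$, for $L^{-1}$ and for the two Chapman--Enskog functions. The Sonine approximations used there are classical \cite{CC}. Two-sided variational bounds for transport coefficients appear in \cite{JSW}. Explicit spectral gaps for hard spheres were first obtained by Baranger and Mouhot \cite{BM}; we need better constants, and use a different argument.

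In \textbf{Section \ref{s3}} we derive an inequality that bounds $Q_T$ from below in terms of one even and one odd trial function. It uses the even-parity formulation of transport theory \cite{Vla} and the hypercircle idea of Prager and Synge \cite{PS}. Buslik \cite{Bus} bounded off-diagonal functionals of neutron transport in a related way. Variational \emph{approximations} in rarefied gas dynamics go back to Cercignani \cite{Cer} and Loyalka \cite{Loy}. The point of our inequality is that the viscous term, which grows like $1/\kappa$, cancels exactly.

In \textbf{Section \ref{s4}} we choose the trial functions and prove Theorem \ref{main}. In \textbf{Section \ref{s5}} we deduce Theorem \ref{nonlin} by a reciprocity argument (compare \cite{Tak}), and we prove Theorem \ref{creep}.

\section{Preliminaries}\label{s2}

Let $\cH$ be the space of functions in $L^2(M\,dv)$ that are odd in $v_3$. Let $\nu(v)=\int|v-u|M(u)\,du$. We write
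\[
\|\varphi\|^2=\langle\varphi,\varphi\rangle,\qquad \|\varphi\|_\nu^2=\langle\nu\varphi,\varphi\rangle,\qquad
\|\varphi\|_L^2=\langle L\varphi,\varphi\rangle,\qquad
\|Y\|_*^2=\langle Y,L^{-1}Y\rangle=\sup_\varphi\frac{\langle Y,\varphi\rangle^2}{\|\varphi\|_L^2}.
\]
The operator $L$ is symmetric and commutes with $O(3)$. Its kernel in $\cH$ is $\R v_3$, and $\|\varphi\|_L\ge c\|\varphi\|_\nu$ for $\varphi\in\cH$ with $\varphi\perp v_3$ \cite{CIP}.

Put $r=|v|$ and $y=r^2/2$. Let $E_k$ be the expectation when $r$ is the length of a standard Gaussian vector in $\R^k$, and let $m_k=E_kr$. For a function $\phi(r)$,
\[
\|v_3\phi\|^2=E_5\phi^2,\qquad \|v_1v_3\phi\|^2=E_7\phi^2,\qquad E_k[r\phi]=m_kE_{k+1}\phi,\qquad E_k[r^2\phi]=kE_{k+2}\phi .
\]
Moreover $E_ky^j=\frac k2(\frac k2+1)\cdots(\frac k2+j-1)$, $m_1=\sqrt{2/\pi}$ and $m_km_{k+1}=k$. Numerically,
\[
(m_4,m_5,m_6,m_7,m_8)\approx(1.879971,\ 2.127692,\ 2.349964,\ 2.553231,\ 2.741625).
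\]

The Burnett functions are the products of a solid spherical harmonic of degree $l$ with a Laguerre polynomial $L_j^{(l+1/2)}(y)$. They form an orthogonal basis of $L^2(M\,dv)$ and are Hermite polynomials of degree $N=2j+l$. We call $(N,l)$ their type.

Let $v=(X+Z)/\sqrt2$ and $u=(X-Z)/\sqrt2$, with $X,Z$ independent standard Gaussian vectors, so that $|v-u|=\sqrt2|Z|$. Let $\Lambda\varphi$ be $\varphi(v)+\varphi(u)$ minus its average over the direction of $Z$. The map $\Lambda$ preserves the Hermite degree. Since hard-sphere scattering is isotropic,
\begin{equation}\label{forms}
\langle L\varphi,\chi\rangle=\tfrac12\E\big[|v-u|\,\Lambda\varphi\,\Lambda\chi\big].
\end{equation}
Define $L_0$ by $\langle L_0\varphi,\chi\rangle=\frac12\E[\Lambda\varphi\,\Lambda\chi]$. This is the linearized operator of Maxwell molecules with isotropic scattering. By the formula of Wang Chang and Uhlenbeck \cite{WU}, it acts on type $(N,l)$, $N\ge1$, as multiplication by
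\begin{equation}\label{WCU}
1-k_{N,l},\qquad k_{N,l}=4\int_0^1c^{N+1}P_l(c)\,dc ,
\end{equation}
where $P_l$ is the Legendre polynomial. In particular $k_{2,2}=k_{5,1}=\frac12$, $k_{4,2}=\frac5{12}$, $k_{3,1}=\frac23$ and $k_{3,3}=\frac14$.

\subsection{Estimates for $\nu$ and $L$}

\begin{lemma}\label{upper}
We have $r\le\nu\le r+1/r$, and $\|\varphi\|_L\le\|\varphi\|_\nu$ for $\varphi\in\cH$.
\end{lemma}
\begin{proof}
The lower bound on $\nu$ is Jensen's inequality. The average of $|v-u|$ over $|u|=\rho$ is $r+\rho^2/(3r)$ if $\rho\le r$, and is smaller than this by $(\rho-r)^3/(3r\rho)$ if $\rho>r$. This gives the upper bound. By \eqref{forms}, $\|\varphi\|_L^2\le\|\varphi\|_\nu^2+\E[|v-u|\varphi(v)\varphi(u)]$. The last term is nonpositive, because $\varphi$ has mean zero and the Euclidean distance is conditionally negative definite.
\end{proof}

Let $\cW$ be the orthogonal complement in $\cH$ of $v_3,\ v_3b,\ v_1v_3,\ v_2v_3$.

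\begin{proposition}\label{gap}
For $\varphi\in\cW$, we have $\|\varphi\|_L^2\ge0.638\,\|\varphi\|^2$ and $\|\varphi\|_\nu^2\le7.27\,\|\varphi\|_L^2$.
\end{proposition}
\begin{proof}
Fix $\omega$ and write $v=t\omega+v_\perp$, $u=t'\omega+u_\perp$. A collision exchanges $t$ and $t'$. Decompose
\[
\varphi=\varphi^\parallel(t)+\varphi^\perp(v_\perp)+w(t,v_\perp),\qquad \varphi^\parallel=\E[\varphi\,|\,t],\quad \varphi^\perp=\E[\varphi\,|\,v_\perp].
\]
The three terms are orthogonal, and $w$ has mean zero in each variable separately. Put $z(t)=\E_{t'}|t-t'|\ge m_1$. Then $\nu=2\int z(v\cdot\omega)\,d\omega$. Only $w$ contributes to $\varphi(v')+\varphi(u')-\varphi(v)-\varphi(u)$, so
\begin{equation}\label{oneD}
\|\varphi\|_L^2=\int\E\Big[|t-t'|\big(w(t,v_\perp)-w(t',v_\perp)\big)^2\Big]d\omega\ \ge\ 2\int\E[zw^2]\,d\omega .
\end{equation}
The inequality uses the conditional negative definiteness of $|t-t'|$.

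The transform $\hat\varphi(k)=\E\varphi(v+k)$ sends type $(N,l)$ to $|k|^N$ times a spherical harmonic of degree $l$. It turns conditioning on an orthogonal projection $\Pi v$ into $\hat\varphi(k)\mapsto\hat\varphi(\Pi k)$. By the Funk--Hecke formula, $\varphi\mapsto\int\varphi^\parallel d\omega$ and $\varphi\mapsto\int\varphi^\perp d\omega$ are therefore diagonal in the Burnett basis, with nonnegative eigenvalues
\[
k^\parallel=\int_0^1c^NP_l(c)\,dc,\qquad k^\perp=\int_0^1(1-c^2)^{N/2}P_l\big(\sqrt{1-c^2}\big)\,dc .
\]
For $N\ge6$, the bound $|P_l|\le1$ gives $k^\parallel+k^\perp\le\frac17+\frac{16}{35}=\frac35$. The other types present in $\cW$ give
\[
\begin{array}{c|cccccc}
(N,l)&(3,3)&(4,2)&(4,4)&(5,1)&(5,3)&(5,5)\\\hline
k^\parallel+k^\perp&2/5&8/15&13/45&3/5&124/315&2/9
\end{array}
\]
Hence $\int\|w\|^2d\omega\ge\frac25\|\varphi\|^2$, and \eqref{oneD} gives $\|\varphi\|_L^2\ge\frac45m_1\|\varphi\|^2\geq0.638\|\varphi\|^2$.

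For the second estimate let $\bar z=\E z=2/\sqrt\pi$. Then
\[
\E[z\varphi^2]=\E[zw^2]+2\E[(z-\bar z)w\varphi^\perp]+\bar z\|\varphi^\perp\|^2+\E[z(\varphi^\parallel)^2].
\]
Since $z$ is even and $z'(t)$ is uniformly distributed on $[-1,1]$, we have $\Var z\le\frac12\E (z')^2=\frac16$. So the second term is at most $\|\varphi\|^2/\sqrt6$. The $\omega$-average of the third is at most $\frac35\bar z\|\varphi\|^2$.

For the fourth we use $z^2\le1+t^2$ and the Gaussian inequality $\|t\phi\|^2\le4\|\phi'\|^2+2\|\phi\|^2$. On $\cW$ we have $(4N+3)k^\parallel\le4$ and $k^\parallel\le\frac15$, because $k^\parallel\le1/(N+1)$ always and $k^\parallel=\frac2{35}$ for type $(3,3)$. Therefore
\[
\int\E[z(\varphi^\parallel)^2]\,d\omega\le\Big(\int\|\varphi^\parallel\|^2d\omega\Big)^{1/2}\Big(\int\E[(1+t^2)(\varphi^\parallel)^2]\,d\omega\Big)^{1/2}\le\frac2{\sqrt5}\|\varphi\|^2 .
\]
Together with \eqref{oneD},
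\[
\|\varphi\|_\nu^2\le\|\varphi\|_L^2+\Big(\frac2{\sqrt6}+\frac{12}{5\sqrt\pi}+\frac4{\sqrt5}\Big)\|\varphi\|^2\le\|\varphi\|_L^2+4\|\varphi\|^2\le7.27\|\varphi\|_L^2 .\qedhere
\]
\end{proof}

\subsection{Estimate of $L^{-1}$}

Let $s=|v_D|/|v|$. Let $\cE$ be the average over the direction of $v$ with weight $3v_3^2/|v|^2$. For functions of $s$, $\Var$ denotes the variance under $\cE$. Thus $\langle v_3^2\phi(r),\xi(s)\rangle=E_5\phi\;\cE\xi$. The law of $s$ on $[0,1]$ is as follows.
\[
\begin{array}{c|c|ccccc}
&\text{density}&\cE s^{-1}&\cE s&\cE s^2&\cE s^3&\cE s^4\\\hline
d=2&3s\sqrt{1-s^2}&3\pi/4&3\pi/16&2/5&3\pi/32&8/35\\
d=1&\frac32(1-s^2)&\infty&3/8&1/5&1/8&3/35
\end{array}
\]

\begin{lemma}\label{inverse}
Let $\cE\eta=1$ and $R=\frac15v_3r^2(\eta(s)-1)$. Then $\|R\|_*^2\le c_\eta\Var\eta$, where $c_\eta=0.756$ in general and $c_\eta=0.562$ for $\eta=5s^2/d$.
\end{lemma}
\begin{proof}
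We have $\|R\|^2=\frac75\Var\eta$. The function $R$ is a sum of terms $Y=r^3Y_l(v/r)$, with $Y_l$ a spherical harmonic of odd degree $l\ge3$. These terms are orthogonal for both $\|\cdot\|$ and $\|\cdot\|_*$. Only $l=3$ occurs when $\eta=5s^2/d$. Put $\chi=L_0^{-1}Y$. Since $\langle Y,\varphi\rangle=\frac12\E[\Lambda\chi\Lambda\varphi]$, \eqref{forms} and the Cauchy--Schwarz inequality give
\[
\|Y\|_*^2\le\tfrac12\E\big[(\Lambda\chi)^2/|v-u|\big].
\]
If $l=3$, then $\chi=\frac43Y$ and $\Lambda\chi$ is a harmonic quadratic in $Z$. The right side then equals $\frac43\|Y\|^2/(\sqrt2m_6)\le0.4013\|Y\|^2$.

Let $l\ge5$. For type $(N,l)$ the number $j=N+1$ is even and larger than $l$, and
\[
0<k_{N,l}=\frac{4(j-1)(j-3)\cdots(j-l+2)}{(j+2)(j+4)\cdots(j+l+1)}\le\frac{4(j-1)(j-3)}{(j+2)(j+4)(j+6)}\le\frac1{10}.
\]
The last inequality is $j(j-14)^2+8j\ge72$. Hence $\|\chi-Y\|\le\frac19\|Y\|$. Let $\nu_-(v)=\E_u|v-u|^{-1}\le\min\{1/r,m_1\}$. The Legendre expansion of $|v-u|^{-1}$ gives $\E[\chi(v)\chi(u)/|v-u|]\le\langle\nu_-\chi,\chi\rangle/(2l+1)$. Also $\langle Y/r,Y\rangle=\|Y\|^2/m_8$. Therefore
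\[
\|Y\|_*^2\le\tfrac12\E\frac{(\chi(v)+\chi(u))^2}{|v-u|}\le\frac{12}{11}\langle\nu_-\chi,\chi\rangle\le\frac{12}{11}\Big(\frac1{\sqrt{m_8}}+\frac{\sqrt{m_1}}9\Big)^2\|Y\|^2\le0.54\|Y\|^2 .
\]
Multiplying $0.4013$ and $0.54$ by $\frac75$ gives the two constants.
\end{proof}

\subsection{Estimates of the Chapman--Enskog functions}

Define $A(r)$, $B(r)$ and $\lambda_A,\lambda_B>0$ by
\begin{equation}\label{AB}
L(v_1v_3A)=\lambda_Av_1v_3,\quad E_7A=1;\qquad L(v_3B)=\lambda_Bv_3b,\quad E_5B=0,\quad E_5[bB]=\tfrac52 .
\end{equation}
Put
\[
\lambda_0=\|v_1v_3\|_L^2=\frac{m_7}{\sqrt2},\qquad h=\frac{22-9B}{31},\qquad \varrho=E_7[AB].
\]

\begin{proposition}\label{CE}
We have $\lambda_B\le1.21$, $\ \lambda_0-\lambda_A=\|v_1v_3(A-1)\|_L^2\le0.0387$, and
\[
E_5[rh^2]\le1.234,\qquad E_5[\nu h^2]\le2.02,\qquad E_7[rA^2]\le2.646,\qquad 0.654\le\varrho\le1 .
\]
\end{proposition}
\begin{proof}
\textbf{Step 1: two-sided energy bounds.} We treat two cases together. Let $b_2=y^2-7y+\frac{35}4$, so that $E_5b_2^2=\frac{35}2$, and set
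\[
\text{(A)}\ \ \varphi_0=v_1v_3,\ \ \varphi_1=v_1v_3(2y-7),\ \ \varphi_*=v_1v_3A;\qquad
\text{(B)}\ \ \varphi_0=v_3b,\ \ \varphi_1=v_3b_2,\ \ \varphi_*=v_3B .
\]
In each case $\varphi_0,\varphi_1$ are consecutive Burnett functions, and $\varphi_*-\varphi_0$ is a series in $\varphi_1$ and Burnett functions of higher degree. Since $L\varphi_*$ is a multiple of $\varphi_0$, we have
\begin{equation}\label{pyth}
\|\varphi\|_L^2=\|\varphi_*\|_L^2+\|\varphi-\varphi_*\|_L^2\qquad\text{whenever }\varphi-\varphi_0\perp\varphi_0 .
\end{equation}

The function $H_0=\Lambda\varphi_0$ equals $Z_1Z_3$ in case (A) and $2^{-1/2}(Z_3\,X\cdot Z-\frac13X_3|Z|^2)$ in case (B). Splitting $\Lambda\varphi_1$ by its Hermite degree in $Z$ gives
\[
\Lambda\varphi_1=H_0\Theta+H_1,\qquad \Theta=\tfrac12(|Z|^2-7).
\]
Here $H_0\Theta$ is the part of degree four in $Z$. Its form is forced by rotation invariance, and its coefficient is read from the leading terms. The part $H_1$ is, like $H_0$, a harmonic quadratic in $Z$, and $\E[H_0H_1\,|\,Z]=0$ because their degrees in $X$ differ.

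By \eqref{WCU}, $\E H_0^2$ and $\E(\Lambda\varphi_1)^2$ are $1$ and $\frac{49}3$ in case (A), and $\frac53$ and $\frac{35}2$ in case (B). Since $E_7\Theta^2=\frac72$, the ratio $\theta=\E H_1^2/\E H_0^2$ is $\frac{77}6$ in case (A) and $7$ in case (B). Under the weight $H_0^2$ or $H_1^2$, the variable $|Z|$ has the law $E_7$. An extra factor $|Z|$ or $1/|Z|$ changes this law to $E_8$ or $E_6$.

It follows that $\|\varphi_0\|_L^2=\lambda_0\E H_0^2$. This gives $\lambda_B\le\frac23\lambda_0\le1.21$. It also follows that
\[
\|\varphi_0-c\varphi_1\|_L^2=\|\varphi_0\|_L^2\big(1-c+(\tfrac{17}4+\theta)c^2\big).
\]
The minimum is attained at $c=\frac6{205}$ in case (A) and $c=\frac2{45}$ in case (B). The bracket then equals $\frac{202}{205}$ and $\frac{44}{45}$.

For a lower bound, take $J=H_0(1+j\Theta)-\frac{7j}{2\theta}H_1$ with $j\in\R$. It is orthogonal to $\Lambda\varphi_1$ by construction, and to the images under $\Lambda$ of the higher Burnett functions by degree. Hence $\E[J\Lambda\varphi_*]=\E H_0^2$. On the other hand,
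\[
\E\frac{J^2}{|v-u|}=\frac{\E H_0^2}{\sqrt2m_6}\Big(1-j+\Big(\frac{13}4+\frac{49}{4\theta}\Big)j^2\Big).
\]
We apply the Cauchy--Schwarz inequality and minimize in $j$. Since $m_6/m_7=75\pi/256$,
\[
\frac{\|\varphi_*\|_L^2}{\|\varphi_0\|_L^2}\ge\frac{75\pi}{256}\Big(1-\frac1{13+49/\theta}\Big)^{-1}\ge
\begin{cases}0.97857&\text{(A)},\\0.96883&\text{(B)}.\end{cases}
\]
With \eqref{pyth}, this gives the assertion on $\lambda_0-\lambda_A$. Now write
\[
A=\tilde A+e_A,\quad \tilde A=\frac{247-12y}{205};\qquad B=\tilde B+e_B,\quad \tilde B=b-\frac2{45}b_2 .
\]
By \eqref{pyth}, $\|v_1v_3e_A\|_L^2\le0.0123$ and $\|v_3e_B\|_L^2\le0.027$. Both functions belong to $\cW$, so Proposition \ref{gap} yields
\begin{equation}\label{err}
E_7e_A^2\le0.139^2,\quad E_7[\nu e_A^2]\le0.09,\qquad E_5e_B^2\le0.206^2,\quad E_5[\nu e_B^2]\le0.197 .
\end{equation}
We also have $E_7e_A=E_5e_B=E_5[be_B]=0$.

\textbf{Step 2: the first moment of $e_A$.} In case (A), the function $e=v_1v_3e_A$ satisfies $\langle Le,\varphi_1\rangle=0$, by the choice of $c$. Thus, for every $t\in\R$,
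\[
\tfrac7{12}\langle e,\varphi_1\rangle=\tfrac12\E\big[\Lambda e\,\Lambda\varphi_1\,(1-t|v-u|)\big].
\]
We apply the Cauchy--Schwarz inequality and minimize in $t$:
\[
\big(\tfrac7{12}\langle e,\varphi_1\rangle\big)^2\le\frac{\|e\|_L^2}{2\sqrt2}\left(\frac{13/4+\theta}{m_6}-\frac{(7/2+\theta)^2}{m_7(17/4+\theta)}\right)\le0.0123\times0.258 .
\]
Since $\langle e,\varphi_1\rangle=2E_7[ye_A]$, we obtain $|E_7[ye_A]|\le0.0483$.

\textbf{Step 3: the moments.} Let $\tilde h=\frac{22}9-\tilde B=\frac1{45}(2y^2-59y+240)$, so that $h=\frac9{31}(\tilde h-e_B)$. Direct computation gives
\[
E_4\tilde h^2=\tfrac{22422}{2025},\qquad E_6\tilde h^2=\tfrac{13212}{2025},\qquad E_7\tilde h^2=\tfrac{20469}{4050},\qquad E_6\tilde h=\tfrac{29}{15},\qquad E_6[b\tilde h]=-\tfrac{19}{10}.
\]
Hence $E_5[r\tilde h^2]\le13.883$ and $E_5[(r+1/r)\tilde h^2]\le19.78$. The squared $E_5$-distance from $r\tilde h$ to the span of $1$ and $b$ is
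\[
5E_7\tilde h^2-m_5^2\Big(\big(\tfrac{29}{15}\big)^2+\tfrac25\big(\tfrac{19}{10}\big)^2\Big)\le1.347^2 .
\]
By \eqref{err} and Lemma \ref{upper},
\begin{align*}
E_5[rh^2]&\le\big(\tfrac9{31}\big)^2(13.883+2\times1.347\times0.206+0.197)\le1.234,\\
E_5[\nu h^2]&\le\big(\tfrac9{31}\big)^2\big(\sqrt{19.78}+\sqrt{0.197}\big)^2\le2.02 .
\end{align*}
Similarly, $E_7[r\tilde A^2]=m_7E_8\tilde A^2\le2.441$. The $E_7$-variance of $r\tilde A$ is $7E_9\tilde A^2-m_7^2(E_8\tilde A)^2\le0.412^2$. Therefore
\[
E_7[rA^2]\le2.441+2\times0.412\times0.139+0.09\le2.646 .
\]

Finally, $\tilde B=1+\frac{41}{45}(y-\frac72)-\frac2{45}p_2$, where $p_2$ is the monic quadratic $E_7$-orthogonal to $1$ and $y$, and $E_7p_2^2=\frac{63}2$. Thus $E_7[\tilde A\tilde B]=\frac{61}{75}$, and
\begin{align*}
|E_7[\tilde Be_A]|&\le\tfrac{41}{45}\times0.0483+\tfrac2{45}\sqrt{63/2}\times0.139\le0.0787,\\
|E_7[\tilde Ae_B]|&=\tfrac{24}{1025}\,|E_5[b_2e_B]|\le0.0202,\\
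|E_7[e_Ae_B]|&\le\big(E_7[re_A^2]\cdot\tfrac15E_5[re_B^2]\big)^{1/2}\le0.0596 .
\end{align*}
So $|\varrho-\frac{61}{75}|\le0.159$, which completes the proof.
\end{proof}

\section{$L^2$ estimate}\label{s3}

All functions in this section are odd in $v_3$. We call a function \emph{even} or \emph{odd} according to its parity under $(v_1,v_2)\mapsto(-v_1,-v_2)$. The operator $L$ preserves this parity and $\cT$ reverses it. Define
\[
(f,g)=\frac1{|D|}\int_D\langle f,g\rangle\,dx,\qquad (f,g)_\partial=\frac1{|D|}\int_{\partial D}\langle|v\cdot n|f,g\rangle\,dS,\qquad |f|_\partial^2=(f,f)_\partial .
\]
Call $f$ \emph{admissible} if $(\nu f,f)$, $(\nu^{-1}\cT f,\cT f)$ and $|f|_\partial$ are finite. For admissible functions, integration along characteristics gives Green's formula
\begin{equation}\label{green}
(\cT f,g)+(f,\cT g)=(f,\sgn(v\cdot n)g)_\partial .
\end{equation}

\begin{proposition}\label{exist}
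Each problem in \eqref{cell} has a unique admissible solution. The even and odd parts $f,g$ of $\varphi_P$ satisfy
\begin{equation}\label{parity}
\cT g+\delta Lf=v_3,\qquad \cT f+\delta Lg=0,\qquad f=\sgn(v\cdot n)g\ \text{ on }\partial D .
\end{equation}
Moreover,
\begin{equation}\label{QPQT}
Q_P=(v_3,f)=\delta(Lf,f)+\delta(Lg,g)+|f|_\partial^2>0,\qquad Q_T=-(v_3b,f).
\end{equation}
\end{proposition}
\begin{proof}
On the Hilbert space of even admissible functions consider the symmetric form
\[
\mathcal A(f,f')=\delta(Lf,f')+\delta^{-1}(\cT f,L^{-1}\cT f')+(f,f')_\partial .
\]
It is well defined because $\cT f$ is odd, hence orthogonal to $v_3$. It controls $|f|_\partial$, the norm of $\nu^{-1/2}\cT f$, and the norm of $\nu^{1/2}(f-\langle f,v_3\rangle v_3)$. Integrating along characteristics with $1\le|v_D|\le|v|\le2$ controls $f$ for these velocities, and therefore controls $\langle f,v_3\rangle$. So $\mathcal A$ is coercive.

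For $S=v_3$ or $S=v_3b$, the Lax--Milgram theorem gives $f_S$ with $\mathcal A(f_S,\cdot)=(S,\cdot)$. Put $g_S=-\delta^{-1}L^{-1}\cT f_S$. The Euler--Lagrange equation and the natural boundary condition are \eqref{parity} with source $S$. Hence $f_S+g_S$ solves \eqref{cell}. Conversely, the even part of any admissible solution solves this variational problem and determines the odd part, which gives uniqueness. The identities \eqref{QPQT} follow from the definition and the symmetry of $\mathcal A$.
\end{proof}

The odd part of the Navier--Stokes approximation of $\varphi_P$ is
\[
g_*=\tfrac1d\,v_3\,(x\cdot v_D)\,A(r).
\]
Let $G$ be any odd admissible function with $\langle v_3,\cT G\rangle=1$ in $D$. We have $Lg_*=\frac{\lambda_A}{d}\,\cT\big(\frac12(|x|^2-1)v_3\big)$, so \eqref{green} gives
\begin{equation}\label{visc}
(G,Lg_*)=\frac{\lambda_A}{d}\,\frac1{|D|}\int_D\frac{1-|x|^2}2\,dx=\frac{\lambda_A}{d(d+2)}=:\mathcal N .
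\end{equation}
This applies in particular to $G=g$ and to $G=g_*$. The next proposition is the key inequality.

\begin{proposition}\label{key}
Let $\Psi=\beta_0v_3-\beta v_3B+\Psi'$ be even, admissible and independent of $x$, with $\beta_0,\beta\in\R$. Let $G$ be odd and admissible, with
\[
\cT G=v_3(1+\gamma b)+R,\qquad R=R(v),\qquad \langle R,v_3\rangle=\langle R,v_3B\rangle=0 .
\]
Then $4(\gamma+\beta\delta\lambda_B)\,Q_T\ge\cM$, where
\begin{equation}\label{margin}
\cM=2\langle\Psi,v_3(1-\gamma b)\rangle-|\Psi|_\partial^2-\delta\|\Psi'\|_L^2-|G|_\partial^2-\delta\big((LG,G)-\mathcal N\big)-\delta^{-1}\|R\|_*^2 .
\end{equation}
\end{proposition}
\begin{proof}
On triples consisting of two interior functions and one boundary function, define the nonnegative symmetric form
\[
[z,z']=\delta(Lz_1,z_1')+\delta(Lz_2,z_2')+(z_3,z_3')_\partial .
\]
Take
\[
z=(f,\,g,\,f),\qquad z_\Psi=(\Psi',\,g_*,\,\Psi),\qquad z_G=\big(-\delta^{-1}L^{-1}R,\ G,\ \sgn(v\cdot n)G\big).
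\]
By \eqref{QPQT}, $[z,z]=Q_P$. By \eqref{parity} and \eqref{green},
\[
[z,z_G]=(f,\cT G-R)=Q_P-\gamma Q_T .
\]
Testing the first equation of \eqref{parity} with $\Psi$ gives $\delta(f,L\Psi)+(f,\Psi)_\partial=\langle v_3,\Psi\rangle$. Here $L\Psi=-\beta\lambda_Bv_3b+L\Psi'$. With \eqref{visc} we get
\[
[z,z_\Psi]=\langle v_3,\Psi\rangle-\beta\delta\lambda_BQ_T+\delta\mathcal N .
\]
Since $\Psi-\Psi'\perp R$, \eqref{green} and \eqref{visc} also give
\[
[z_\Psi,z_G]=\langle\Psi,v_3(1+\gamma b)\rangle+\delta\mathcal N .
\]
Both $Q_P$ and $\mathcal N$ cancel in the combination
\[
[z-z_\Psi,z-z_G]=(\gamma+\beta\delta\lambda_B)Q_T+\gamma\langle\Psi,v_3b\rangle .
\]
Now use $4[z-z_\Psi,z-z_G]\ge-[z_\Psi-z_G,z_\Psi-z_G]$ and expand the right side, noting that $(Lg_*,g_*)=\mathcal N$.
\end{proof}

\section{The lower bound of $Q_T$: the proof of Theorem \ref{main}}\label{s4}

We always take
\begin{equation}\label{Psi}
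\Psi=t\,v_3h(r)\zeta(s),\qquad \cE\zeta=1,\qquad \Psi'=t\,v_3h(\zeta-1),\qquad \beta=\tfrac9{31}t ,
\end{equation}
with $0<\delta t\le3(1+\delta)$, and we will have $0<\gamma\le\frac25$. Since $\lambda_B\le1.21$, it follows that $0<4(\gamma+\beta\delta\lambda_B)\le6(1+\delta)$. By Proposition \ref{key}, \emph{it suffices to find, for every $\delta>0$, trial functions with $\cM\ge0.006$.}

Let $(k_-,k_+)=(\frac4\pi,\frac8{3\pi})$ for $d=2$ and $(k_-,k_+)=(1,1)$ for $d=1$. These are the integrals $|D|^{-1}\int_{\partial D}|e\cdot n|^j\,dS$, for a unit vector $e\in\R^d$ and $j=1,3$. By \eqref{AB}, Lemma \ref{upper} and Proposition \ref{CE},
\begin{equation}\label{Psibounds}
\langle\Psi,v_3(1-\gamma b)\rangle=\frac{22+\frac{45}2\gamma}{31}\,t,\qquad |\Psi|_\partial^2\le1.234\,k_-t^2\,\cE[s\zeta^2],\qquad \|\Psi'\|_L^2\le2.02\,t^2\Var\zeta .
\end{equation}

For $\delta\le40$ we take
\[
G=v_3\,(x\cdot v_D)\,\frac{\eta(s)}{5s^2},\qquad \cE\eta=1 .
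\]
Then $\cT G=\frac15v_3r^2\eta$. So $\gamma=\frac25$, and $R$ is the function of Lemma \ref{inverse}, which is orthogonal to $v_3\phi(r)$ for every $\phi$.

\begin{lemma}\label{explicit}
With these choices,
\begin{equation}\label{M}
\begin{aligned}
\cM\ge{}&2t-t^2\big(1.234\,k_-\cE[s\zeta^2]+2.02\,\delta\Var\zeta\big)-0.511\,k_+\cE[\eta^2/s]\\
&-\frac\delta{d+2}\Big(0.596\Big(\cE[\eta^2/s^2]-\frac5d\Big)+\frac{0.0387}d\Big)-\frac{c_\eta}\delta\Var\eta .
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
We have $|G|_\partial^2=\frac1{25}k_+E_5r^3\,\cE[\eta^2/s]$ and $E_5r^3/25=6m_5/25\le0.511$. Let $G_0=v_3(x\cdot v_D)/d$, which corresponds to $\eta=5s^2/d$. Then $(LG_0,G_0)=\lambda_0/(d(d+2))$, which exceeds $\mathcal N$ by at most $0.0387/(d(d+2))$.

By isotropy, $LG_0$ is $G_0$ times a function of $r$. The mean of $(x\cdot v_D)^2$ over $D$ is $r^2s^2/(d+2)$. Hence $(G-G_0,LG_0)$ is a multiple of $\cE[\eta-5s^2/d]=0$. By Lemma \ref{upper},
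\[
(L(G-G_0),G-G_0)\le\frac{E_5[r^3+r]}{25(d+2)}\,\cE\frac{(\eta-5s^2/d)^2}{s^2}\le\frac{0.596}{d+2}\Big(\cE[\eta^2/s^2]-\frac5d\Big).
\]
Insert these bounds, \eqref{Psibounds} and Lemma \ref{inverse} in \eqref{margin}.
\end{proof}

\subsection{Large Knudsen numbers}

Molecules that move almost parallel to the wall need a separate weight. For $a>0$ put
\[
q=\cE\frac1{s+a},\qquad q_2=\cE\frac1{(s+a)^2},\qquad p=1-aq,\qquad \zeta_a=\frac1{q(s+a)},\qquad \eta_a=\frac{s}{p(s+a)} .
\]
With $\mu=p/q$ and $I=a(q_2-q^2)/(pq)\ge0$, we find
\begin{equation}\label{family}
\begin{gathered}
\cE[s\zeta_a^2]=\mu(1-I),\qquad \Var\zeta_a=\frac{I\mu}a,\\
\cE[\eta_a^2/s]=\frac{1-I}\mu,\qquad \cE[\eta_a^2/s^2]=\frac1{\mu^2}+\frac I{a\mu},\qquad \Var\eta_a=\frac{aI}\mu .
\end{gathered}
\end{equation}
Choose $a=1.64\,\delta/k_-$ and $t=(1.234\,k_-\mu)^{-1}$. The first two terms of \eqref{M} then add up to at least $t$, and we obtain
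\begin{equation}\label{small}
k_-\mu\,\cM\ge0.8103-0.511k_+k_-(1-I)-1.24\,I-\frac{k_-^2}{1.64(d+2)}\Big(0.596\Big(I+\frac a\mu-\frac{5a\mu}d\Big)+\frac{0.0387a\mu}d\Big).
\end{equation}

\textbf{Case 1: $d=2$ and $\delta\le0.4$.} Here $a\le0.52$, and \eqref{small} gives
\[
k_-\mu\,\cM\ge0.258-0.836\,I-a\Big(\frac{0.148}\mu-0.363\mu\Big).
\]
By the Cauchy--Schwarz inequality, $\mu(1-I)=\cE[s\zeta_a^2]\ge1/\cE s^{-1}=\frac4{3\pi}$. Also
\[
\cE s-\mu=\cE[(s+a)(\zeta_a-1)^2]\ge a\Var\zeta_a=I\mu .
\]
Therefore $\frac{1+I}{1-I}\le\frac{9\pi^2}{64}$, so $I\le0.163$, and $\frac4{3\pi}\le\mu\le\frac{3\pi}{16}$. It follows that $k_-\mu\,\cM\ge0.258-0.137-0.102$. Since $k_-\mu\le\frac34$, we get $\cM\ge0.02$. Moreover $t\le3$.

\textbf{Case 2: $d=1$ and $\delta\le0.07$.} Here $a\le0.115$, and
\begin{equation}\label{qslab}
q=\tfrac32\Big((1-a^2)\log\big(1+\tfrac1a\big)+a-\tfrac12\Big),\qquad q_2=-\frac{dq}{da}=\tfrac32\Big(2a\log\big(1+\tfrac1a\big)+\tfrac1a-2\Big).
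\end{equation}
Inequality \eqref{small} gives $\mu\cM\ge0.299-0.851\,I-0.122\,a/\mu$. Multiplying by $pq$,
\[
p^2\cM\ge0.299\,q-0.851\,aq_2+0.43\,aq^2 .
\]
The function $q(a)$ is convex, and its tangent at $a=\frac1{12}$ gives $q\ge4.49-15.7a\ge2.68$. Since $a\log(1+1/a)\le0.262$, we have $aq_2\le\frac32(1-1.47a)$. Hence
\[
p^2\cM\ge0.066+(-4.70+1.87+3.08)\,a\ge0.066 ,
\]
and $\cM\ge0.066$ because $p\le1$. Moreover $aq$ increases with $a$ and is less than $\frac13$ at $a=0.115$. So $\delta t\le aq/(2p)\le\frac14$.

\subsection{Intermediate Knudsen numbers}

For fixed $\eta,\zeta,t$, the right side of \eqref{M} is a concave function of $\delta$. We use the following choices.
\[
\begin{array}{c|c|ccc|c}
d&\text{range of }\delta&\eta&\zeta&t&\text{lower bound for }\cM\\\hline
2&[0.4,\,1.2]&s/\cE s&1&1.08&0.344-0.062\,\delta-0.116/\delta\\
2&[1.2,\,40]&5s^2/2&1&1.08&0.282-0.005\,\delta-0.241/\delta\\\hline
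1&[0.07,\,0.2]&\eta_{0.2}&\zeta_{0.2}&3&1.940-6.539\,\delta-0.096/\delta\\
1&[0.2,\,0.65]&\eta_{0.8}&\zeta_{0.8}&2.5&1.334-1.491\,\delta-0.190/\delta\\
1&[0.65,\,1.2]&s/\cE s&1&2.16&0.798-0.433\,\delta-0.320/\delta\\
1&[1.2,\,40]&5s^2&1&2.16&0.564-0.013\,\delta-0.643/\delta
\end{array}
\]
The rows with $\zeta=1$ use only the moments of $s$ listed in Section \ref{s2}. The other two use \eqref{family} and \eqref{qslab}, which give $(q,q_2)\approx(2.130134,\,5.575056)$ at $a=0.2$ and $(0.887902,\,0.821233)$ at $a=0.8$. In every row the lower bound exceeds $0.01$ at both endpoints. By concavity, $\cM\ge0.01$ on the whole range.

\subsection{Small Knudsen numbers}

Let $\delta\ge40$. We take $G=g_*$ and $\zeta=1$, so that $(LG,G)=\mathcal N$ and $\Psi'=0$. No term of \eqref{margin} now grows with $\delta$. With $\eta=5s^2/d$ we have $\cT g_*=\frac15v_3r^2A\eta$. Hence $\langle\cT g_*,v_3\rangle=1$ and $\langle\cT g_*,v_3B\rangle=\varrho$. The hypotheses of Proposition \ref{key} therefore hold with $\gamma=\frac25\varrho\in(0,\frac25]$.

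Since $k_-\cE s=\frac{3d}8$, the choice $t=\frac{22+9\varrho}{31}\big(1.234\times\frac{3d}8\big)^{-1}\le3$ in \eqref{Psibounds} gives
\[
2\langle\Psi,v_3(1-\gamma b)\rangle-|\Psi|_\partial^2\ge\Big(\frac{22+9\times0.654}{31}\Big)^2\frac{8}{1.234\times3d}\ge\frac{1.748}d .
\]
Also
\[
|g_*|_\partial^2=\frac{k_+}{d^2}\,E_5[r^3A^2]\,\cE s^3=\frac5{8d}E_7[rA^2]\le\frac{1.654}d .
\]

It remains to bound $\|R\|_*$. The function $R$ is even and orthogonal to $v_3$ and $v_3B$. In the supremum that defines $\|R\|_*$, we may therefore take $\varphi$ even, and subtract its $L$-orthogonal projection on $v_3B$ and a multiple of $v_3$. Then $\varphi\in\cW$, and
\[
\langle R,\varphi\rangle=\big\langle\tfrac15v_3r^2(\eta-1),\varphi\big\rangle+\big\langle\tfrac15v_3r^2(A-1)\eta,\varphi\big\rangle .
\]
The first term is controlled by Lemma \ref{inverse}. Since $\nu\ge r$, the second is at most $\big(\frac15\cE\eta^2\,E_7[r(A-1)^2]\big)^{1/2}\|\varphi\|_\nu$. We apply Proposition \ref{gap} to $\varphi$ and to $v_1v_3(A-1)$, and use Proposition \ref{CE}:
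\[
\|R\|_*\le\sqrt{0.562\,(\cE\eta^2-1)}+7.27\sqrt{\tfrac15\times0.0387\,\cE\eta^2}.
\]
Here $\cE\eta^2=\frac{10}7$ for $d=2$ and $\frac{15}7$ for $d=1$. In both cases $\|R\|_*^2\le3.16/d$. Thus
\[
\cM\ge\frac1d\Big(1.748-1.654-\frac{3.16}{40}\Big)\ge0.007 .
\]

All $\delta>0$ are now covered. Therefore $Q_T\ge10^{-3}/(1+\delta)$, which is Theorem \ref{main}. \qed

\section{Application to the finite pipe and to thermal creep}\label{s5}

\subsection{The proof of Theorem \ref{nonlin}}

In this subsection $O'(\cdot)$ denotes a bound whose constant may depend on $\kappa,\Omega,K,\alpha$. The constant $C$ depends only on $\kappa$. Boundary norms are taken in $L^2(|v\cdot n|M\,dv\,dS)$, and the subscripts $+$ and $-$ refer to outgoing and incoming velocities. Let $\Gamma=\Gamma_1\cup\Gamma_2$.

Write $F=M(1+f)$. By \eqref{near},
\[
v\cdot\nabla_xf+\delta Lf=S,\qquad S=\delta M^{-1}Q(Mf,Mf)=O'(\varepsilon^2)\ \text{ in }L^2(M\,dx\,dv).
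\]
Let $\mathcal Pf=\sqrt{2\pi}\int_{v\cdot n>0}f\,(v\cdot n)M\,dv$. Expanding \eqref{BC}, the incoming values of $f$ are
\[
0\ \text{ on }\Gamma_1,\qquad \varpi+\tau b+O'(\varepsilon^2)\ \text{ on }\Gamma_2,\qquad \mathcal Pf+\frac{\tau x_3}\ell(y-2)+O'(\varepsilon^2)\ \text{ on }\Sigma .
\]
The functions \eqref{Phi} solve $v\cdot\nabla_x\Phi+\delta L\Phi=0$ in $\Omega$. On $\Sigma$ we have $\mathcal P\Phi_P=x_3$ and $\mathcal P\Phi_T=-x_3/2$, because $\varphi_P,\varphi_T$ are odd in $v_3$. Therefore
\[
w=f-\ell^{-1}(\varpi\Phi_P+\tau\Phi_T)
\]
satisfies $v\cdot\nabla_xw+\delta Lw=S$, and its incoming value on $\Sigma$ is $\mathcal Pw+O'(\varepsilon^2)$.

The traces of $\varphi=\varphi_P,\varphi_T$ on $\Gamma$ have norm at most $C$. Indeed, along a line crossing $D\times(-1,0)$, the value of $\varphi^2$ is at most its value at entry plus $2\int|\varphi\,\cT\varphi|$. Almost every line meets $\Gamma_1$ at most twice. Integrating over the lines gives the bound on $\Gamma_1$, since $\varphi$ is admissible and $|v_3|\le\nu$. The cap $\Gamma_2$ is treated in the same way. It follows that
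\[
|w|_{\Gamma,-}\le C\varepsilon/\ell+O'(\varepsilon^2).
\]
We multiply the equation by $wM$ and integrate. Since $L\ge0$, $\mathcal P$ is an orthogonal projection on the outgoing traces, and $w=O'(\varepsilon)$, we get $|w|_{\Gamma,+}^2\le|w|_{\Gamma,-}^2+O'(\varepsilon^3)$. Hence
\begin{equation}\label{caps}
|w|_\Gamma\le C\varepsilon/\ell+O'(\varepsilon^{3/2}).
\end{equation}

Next we use the adjoint solution $\Phi^*(x,v)=\Phi_P(x,-v)=x_3-\varphi_P(x,-v)$. Green's formula gives
\[
\int_{\partial\Omega}\langle(v\cdot n)w,\Phi^*\rangle\,dS=\int_\Omega\langle S,\Phi^*\rangle\,dx=O'(\varepsilon^2).
\]
On $\Sigma$, we have $\Phi^*=x_3$ for outgoing velocities. For incoming velocities $w=\mathcal Pw+O'(\varepsilon^2)$, and $\varphi_P$ is odd in $v_3$. So $\Sigma$ contributes $O'(\varepsilon^2)$. The norms of $\Phi^*$ on $\Gamma_1$ and of $\Phi^*-\ell$ on $\Gamma_2$ are at most $C$. With \eqref{caps},
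\[
\ell\,\Big|\int_{\Gamma_2}\langle v\cdot n,w\rangle\,dS\Big|\le C\varepsilon/\ell+O'(\varepsilon^{3/2}).
\]
By conservation of mass in $\Omega\cap\{x_3>\ell\}$, the integral on the left equals $U-\frac\pi\ell(\tau Q_T-\varpi Q_P)$. This proves \eqref{law}.

If $\varpi=0$, choose first $\ell$ large and then $\tau$ small. Then \eqref{law} gives $U\ge\tau Q_T/\ell$, and Theorem \ref{main} gives assertion 1. If $U=0$, then
\[
|\tau Q_T-\varpi Q_P|\le(C/\ell+C'\varepsilon^{1/2})(\tau+|\varpi|).
\]
For large $\ell$ and small $\varepsilon$ this implies $|\varpi|\le C\tau$, and then the estimate in assertion 2. Since $Q_T/Q_P>0$ by Theorem \ref{main}, it also implies $\varpi>0$. \qed

\subsection{The proof of Theorem \ref{creep}}

We use the following result of Bardos, Caflisch and Nicolaenko \cite{BCN} for hard spheres. For incoming data in $L^2(\nu M\,dv)$, the half-space problem has a unique solution with zero mass flux that is bounded in $L^\infty_xL^2(|v_1|M\,dv)$. This solution differs from an element of $\operatorname{Ker}L$ by a function in $L^2(\nu M\,dx\,dv)$.

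By uniqueness, the solution $\varphi$ of \eqref{Milne} is odd in $v_3$, so its limit is indeed a multiple of $v_3$. Put $\sigma=\lambda_B\sigma_T$ and $w=\lambda_B\varphi-\sigma v_3$. Let $\bar E$ be the expectation on $\{v_1>0\}$ with density proportional to $v_1v_3^2M$, and let sd denote the standard deviation under $\bar E$. For $v_1>0$ define
\[
w_\pm=\frac{w(0,\pm v_1,v_2,v_3)}{v_3},\qquad \xi=m_1v_1A(r).
\]
Then $w_+=B-\sigma$. By Proposition \ref{CE},
\[
\bar E\xi=1,\qquad \bar E[\xi B]=\varrho,\qquad \bar E\xi^2=\tfrac58m_1E_7[rA^2]\le1.32,\qquad \bar Eh^2=E_5[rh^2]/m_5\le0.58 .
\]
We test the equation for $w$ successively with $v_3$, with $v_1v_3A$ and with $w$. The first two tests give the moment identities used by Maxwell and Loyalka \cite{Max,Loy}, and the third gives the energy inequality:
\[
\bar Ew_-=\bar Ew_+,\qquad \bar E[\xi(w_++w_-)]=0,\qquad \bar Ew_-^2\le\bar Ew_+^2 .
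\]
Thus $\operatorname{sd}w_-\le\operatorname{sd}B$, and
\[
2\sigma=\varrho+\bar EB+\bar E[(\xi-1)w_-]\ge\varrho+\bar EB-\operatorname{sd}\xi\,\operatorname{sd}B .
\]
Substitute $B=(22-31h)/9$. By the Cauchy--Schwarz inequality in $\R^2$, we have $\bar Eh+\operatorname{sd}\xi\operatorname{sd}h\le(\bar E\xi^2\,\bar Eh^2)^{1/2}$. Therefore
\[
2\sigma\ge\frac{31}9\Big(\frac{22+9\times0.654}{31}-\sqrt{1.32\times0.58}\Big)\ge0.08 .
\]
Since $\lambda_B\le1.21$, we conclude that $\sigma_T\ge0.03$. \qed

\end{document}
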